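\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\bU}{\mathbf U}
\newcommand{\bW}{\mathbf W}
\newcommand{\tU}{\widetilde U}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal stability estimates for a Robin coefficient\\ in the Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a Robin coefficient in the Stokes system from one measurement of the velocity on an arbitrarily small accessible piece of the boundary. For coefficients of smoothness $s$, we prove stability with modulus $|\ln\eps|^{-s}$ on the whole inaccessible boundary, and we show that this modulus is optimal. The estimate holds in every dimension and for every non-zero flux, both for the stationary problem and for the evolution problem on any finite time interval. No lower bound on the velocity is assumed. The main step is a doubling inequality at the Robin boundary.
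\end{abstract}

\noindent\textit{Keywords:} Inverse Robin problem, Stokes system, Carleman inequality, Doubling inequality, Optimal logarithmic stability.

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set of class $\mathcal C^{1,1}$, with outward unit normal $n$. Its boundary is split into two non-empty disjoint closed sets $\Gamma_e$ and $\Gamma_0$; a spherical shell is the model case. Given $T>0$, we study the system
\begin{equation}\label{evol}
\left\{\begin{array}{rcll}
\partial_tu-\Delta u+\nabla p&=&0&\text{in }(0,T)\times\Omega,\\
\dv u&=&0&\text{in }(0,T)\times\Omega,\\
\partial_nu-pn&=&g&\text{on }(0,T)\times\Gamma_e,\\
\partial_nu-pn+qu&=&0&\text{on }(0,T)\times\Gamma_0.
\end{array}\right.
\end{equation}
The flux $g$ is known. The coefficient $q=q(x)$ is to be recovered from the velocity on $(0,T)\times\Gamma$, where $\Gamma$ is a non-empty open subset of $\Gamma_e$. Coefficients of this kind describe the outlets in models of the respiratory tract \cite{BGM} and the drag at the base of an ice sheet \cite{RSGK}.

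For the Laplace equation, logarithmic stability has been proved by complex analysis \cite{ADR,CFJL} and by Carleman inequalities \cite{BCC}. To reach the points where the solution is small, one bounds its rate of vanishing, as in \cite{ADR} and in the work of G.~Alessandrini, E.~Sincich and S.~Vessella \cite{ASV}. A power-type bound is provided by doubling inequalities at the boundary. These are well understood for scalar equations of second order \cite{AE,LW}. For the clamped plate, a bound on the vanishing rate was obtained in \cite{ARV} by a conformal mapping, hence in dimension two.

For the Stokes system, M.~Boulakia, A.-C.~Egloffe and C.~Grandmont \cite{BEG} deduced identifiability from the unique continuation theorem of C.~Fabre and G.~Lebeau \cite{FL}. For $d=2$, a domain of class $\mathcal C^{3,1}$ and coefficients bounded in $H^{5/2}(\Gamma_0)$, they proved in \cite[Theorem 4.3]{BEG} an estimate of the form
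\begin{equation}\label{old}
\|q_1-q_2\|_{L^2(K)}\le\frac{C}{\min_K|u_1|}\Big(\ln\frac{C}{\eps}\Big)^{-1/2}.
\end{equation}
Here $K\subset\Gamma_0$ is a compact set on which the stationary velocity $u_1$ has no zero, and $\eps$ is the discrepancy of $u$, $p$ and $\partial_np$ on $\Gamma_e$. They treated \eqref{evol} with measurements over an infinite time. Higher dimensions were considered in \cite{BEG2}, and the non-stationary problem in \cite{Bou}. M.~Badra, F.~Caubet and J.~Dard\'e \cite{BCD}, working with the symmetric stress tensor, reduced the measurements to the Cauchy data. Their exponent is $1/4$, and it approaches $1$ for smooth solutions. Lipschitz stability holds for coefficients in a finite-dimensional space \cite{Egl}. Apart from that case, all the estimates known to us are confined to an unknown set on which the velocity is bounded from below. An estimate on all of $\Gamma_0$ is posed as an open question in the conclusion of \cite{BEG}, and a bound on the vanishing rate is asked for in \cite[Remark 1.5]{BCD}.

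In this article we answer the question of \cite{BEG}, with the best possible modulus. If $g\not\equiv0$ and the coefficients are bounded in $L^\infty(\Gamma_0)\cap H^s(\Gamma_0)$, then
\begin{equation}\label{new}
\|q_1-q_2\|_{L^2(\Gamma_0)}\le C\Big(\ln\Big(2+\frac1\eps\Big)\Big)^{-s},\qquad \eps=\|u_1-u_2\|_{L^2((0,T)\times\Gamma)}.
\end{equation}
This holds for all $d\ge2$ and $T>0$. The initial velocities need only be bounded in $L^2$; they may be unknown and different. The same estimate holds for the stationary problem, and in the uniform norm for H\"older coefficients. In the setting of \eqref{old}, the set $K$ becomes $\Gamma_0$, the pressure measurements disappear, and the exponent $1/2$ becomes $5/2$. Theorem \ref{optimal} shows that the exponent $s$ cannot be increased.

The difficulty lies in the identity
\[
(q_2-q_1)u_1=\partial_n(u_1-u_2)-(p_1-p_2)n+q_2(u_1-u_2)\quad\text{on }\Gamma_0,
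\]
which says little about $q_2-q_1$ near the zeros of $u_1$. We first prove that $u_1$ satisfies a doubling inequality on $\Gamma_0$. Combining it with a global estimate of the right-hand side would give an exponent which deteriorates with the order of vanishing. We avoid this loss by estimating the right-hand side near each point relative to the size of $u_1$ near that point. The order of vanishing then affects only the constant.

The paper is divided as follows. Section \ref{sec:prelim} replaces \eqref{evol} by a sequence of stationary systems and studies them near the boundary. Section \ref{sec:uc} contains a weighted maximum principle and the doubling inequality. The stability estimates and their optimality are stated and proved in Section \ref{sec:stab}.

The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on the geometry, on the data $T,M,g$ of Section \ref{sec:red}, and on the parameters fixed in the statement at hand.

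\section{Preliminary results}\label{sec:prelim}

We write $\delta(x)=\dist(x,\partial\Omega)$. For a pair $U=(u,p)$, a set $O\subset\R^d$ and a function $f$ on the boundary, let
\begin{gather*}
\|U\|_O^2=\int_{\Omega\cap O}\big(|u|^2+|\nabla u|^2+p^2\big),\qquad
\langle f\rangle_{x,r}^2=r^{1-d}\int_{\partial\Omega\cap B(x,r)}|f|^2,\\
[U]_{x,r}^2=r^{-d}\int_{\Omega\cap B(x,r)}\big(|u|^2+r^2|\nabla u|^2+r^2p^2\big).
\end{gather*}
For $r\le1$ we have $\|U\|_{B(x,r)}\le[U]_{x,r}\le r^{-d/2}\|U\|_{B(x,r)}$ and $\langle u\rangle_{x,r}\le C[U]_{x,2r}$.

\subsection{Reduction of the evolution problem}\label{sec:red}

Fix $M>0$ and $g\in L^2(0,T;H^{-1/2}(\Gamma_e)^d)$, with $g\not\equiv0$. Let $\mathcal V=\{v\in H^1(\Omega)^d:\dv v=0\}$. We call $(q,u)\in L^\infty(\Gamma_0)\times L^2(0,T;\mathcal V)$ \emph{admissible} if
\[
\|q\|_{L^\infty(\Gamma_0)}\le M,\qquad\|u\|_{L^2(0,T;H^1(\Omega))}\le M,
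\]
and if $u$ solves \eqref{evol} weakly, that is, for all $v\in\mathcal V$,
\begin{equation}\label{weak}
\frac{d}{dt}\int_\Omega u\cdot v+\int_\Omega\nabla u:\nabla v+\int_{\Gamma_0}qu\cdot v=\langle g,v\rangle_{\Gamma_e}\quad\text{in }\mathcal D'(0,T).
\end{equation}
By the energy inequality, a bound on $u$ of this kind follows from bounds on $q$, $g$ and $\|u(0)\|_{L^2(\Omega)}$.

\begin{definition}
A \emph{chain} $\bU$ is a sequence of pairs $U^k=(u^k,p^k)\in\mathcal V\times L^2(\Omega)$, $k\ge0$, such that $-\Delta u^k+\nabla p^k=u^{k+1}$ in $\Omega$. It has \emph{data} $f^k\in L^2(\Sigma)^d$ on a relatively open set $\Sigma\subset\partial\Omega$ if, for some $q$ with $\|q\|_{L^\infty(\Sigma)}\le M$,
\begin{equation}\label{chain}
\int_\Omega\big(\nabla u^k:\nabla v-p^k\dv v-u^{k+1}\cdot v\big)+\int_\Sigma qu^k\cdot v=\int_\Sigma f^k\cdot v
\end{equation}
for all $k$ and all $v\in H^1(\Omega)^d$ vanishing near $\partial\Omega\setminus\Sigma$.
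\end{definition}

Every chain satisfies
\begin{equation}\label{iter}
\Delta p^k=0,\qquad\Delta^mu^k=(-1)^{m-1}\big(\nabla p^{k+m-1}-u^{k+m}\big)\quad(m\ge1),
\end{equation}
and is therefore smooth in $\Omega$. Our chains will obey a bound
\begin{equation}\label{gevrey}
\|U^k\|_\Omega\le E\,A^k(k!)^{9/8}\qquad(k\ge0),
\end{equation}
where $A$ is the constant of the next lemma.

\begin{lemma}\label{reduction}
There exist $A,E_0,c_0>0$ and a compact set $K_0\subset\Omega$ with the following property. Let $(q_1,u_1)$ and $(q_2,u_2)$ be admissible, and let $\eps$ be as in \eqref{new}. There is $\chi\in\mathcal C_c^\infty(0,T)$, taken from a fixed finite family, such that the fields $u_j^k=\int_0^T\chi^{(k)}(t)u_j(t)\,dt$ are the velocities of chains $\bU_j$, $j=1,2$, and:
\begin{enumerate}
\item[(i)] $\bU_j$ has zero data on $\Gamma_0$ and satisfies \eqref{gevrey} with $E=E_0$, and $\|U_1^0\|_{K_0}\ge c_0$;
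\item[(ii)] the chain $\bW=\bU_1-\bU_2$ has zero data on $\Gamma_e$ and data $(q_2-q_1)u_1^k$ on $\Gamma_0$, and its velocities satisfy $\|w^k\|_{L^2(\Gamma)}\le C\eps A^k(k!)^{9/8}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{reduction}]
The admissible velocities are bounded in $L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')$. By the Aubin--Lions lemma, their closure $\mathcal K$ in $L^2((0,T)\times\Omega)^d$ is compact. We claim that $0\notin\mathcal K$. Otherwise a sequence of admissible velocities tends to $0$ weakly in $L^2(0,T;\mathcal V)$, with traces tending to $0$ strongly in $L^2$. Then \eqref{weak} gives $\langle g,v\rangle_{\Gamma_e}=0$ for all $v\in\mathcal V$. Every element of $H^{1/2}(\Gamma_e)^d$ is the trace of such a $v$, because its flux can be balanced on $\Gamma_0$. Thus $g\equiv0$, which is excluded.

Test functions of Gevrey class $9/8$ are dense in $L^2(0,T)$. For each $u\in\mathcal K$ there are thus such a function $\chi$ and a compact subset of $\Omega$ on which $\int\chi u\,dt$ has positive $L^2$ norm. This norm is continuous in $u$. A finite covering of $\mathcal K$ gives the finite family, $K_0$ and $c_0$.

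Now test \eqref{weak} with $\chi^{(k)}$. Since $\dv:H^1(\Omega)^d\to L^2(\Omega)$ is onto, there is $p_j^k\in L^2(\Omega)$ such that, for all $v\in H^1(\Omega)^d$,
\[
\int_\Omega\big(\nabla u_j^k:\nabla v-p_j^k\dv v-u_j^{k+1}\cdot v\big)+\int_{\Gamma_0}q_ju_j^k\cdot v=\int_0^T\chi^{(k)}\langle g,v\rangle_{\Gamma_e}\,dt.
\]
Moreover $\|U_j^k\|_\Omega\le C(\|\chi^{(k)}\|_\infty+\|\chi^{(k+1)}\|_\infty)$. This proves (i). Subtracting the two identities gives (ii), with the coefficient $q_2$ on $\Gamma_0$.
\end{proof}

\subsection{The problem in a half-space}

We write $x=(x',x_d)$, $B_R=B(0,R)$, $B_R^+=B_R\cap\{x_d>0\}$ and $B_R'=B_R\cap\{x_d=0\}$. For pairs defined in the half-space $\R^d_+$ we use the above norms with $\R^d_+$ in place of $\Omega$, and set $[U]_r=[U]_{0,r}$. A pair $U\in H^1(B_R^+)^d\times L^2(B_R^+)$ is a \emph{flat solution} in $B_R^+$ if
\[
\dv u=0,\qquad\int_{B_R^+}(\nabla u:\nabla v-p\dv v)=0\quad\text{for all }v\in\mathcal C_c^\infty(B_R)^d.
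\]
The next lemma rests on a reflection principle of a classical type; compare \cite{Duf}.

\begin{lemma}\label{flat}
There is an integer $P_0=P_0(d)$ such that the following statements hold.
\begin{enumerate}
\item[(i)] A flat solution $U$ in $B_R^+$ extends analytically to $B_R$, where it is the sum of a locally uniformly convergent series $\sum_{j\ge0}U_{(j)}$. Each $U_{(j)}$ is a flat solution whose velocity and pressure are homogeneous polynomials of degrees $j$ and $j-1$, and
\begin{equation}\label{components}
[U_{(j)}]_r\le C(1+j)^{P_0}(r/R)^j[U]_R\qquad(r>0).
\end{equation}
\item[(ii)] If moreover $u=0$ on a non-empty open subset of $B_R'$, then $U=0$.
\item[(iii)] Let $a\in\R^d$ with $a_d>0$, and $J\ge0$. If $U$ is a flat solution in every $B_R^+$ and $[U]_{x,1}\le C(1+|x|)^Je^{-a\cdot x}$ for all $x\in\R^d_+$, then $U=0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{flat}]
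(i) Take $R=1$ and set
\[
\mathcal A=\partial_du-pe_d-\tfrac12x_d\nabla p.
\]
From $\Delta u=\nabla p$, $\Delta p=0$ and $\dv u=0$ we get
\begin{equation}\label{A}
\Delta\mathcal A=0,\qquad\partial_dp=-\tfrac23\dv\mathcal A,\qquad\partial_du=\mathcal A+pe_d+\tfrac12x_d\nabla p.
\end{equation}
Interior estimates for the harmonic function $p$ give $\|\mathcal A\|_{L^2(B^+_{1-\eta})}\le C\eta^{-1}[U]_1$ for $0<\eta<1$.

If $U$ is smooth up to $B_1'$, the boundary condition says that $\mathcal A=0$ there, so the odd extension of $\mathcal A$ is harmonic in $B_1$. The same conclusion follows in general by mollifying in $x'$ and passing to the limit. Indeed, the mollified pair is smooth up to the boundary, because
\[
\partial_du_d=-\dv'u',\qquad\partial_dp=\Delta'u_d-\dv'\partial_du',\qquad\partial_d^2u'=\nabla'p-\Delta'u'.
\]

Integrating the last two equations of \eqref{A} along vertical segments extends $p$, and then $u$, analytically to $B_1$. The Stokes equations persist by analyticity. To bound the extension at $x\in B_{1-\eta}$, start the integration at $(x',\eta/4)$, where interior estimates apply. For some $P=P(d)$, this gives
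\begin{equation}\label{ext}
\sup_{B_{1-\eta}}\big(|u|+|\nabla u|+|p|+|\nabla p|\big)\le C\eta^{-P}[U]_1.
\end{equation}
The functions $p$ and $u-\frac12xp$ are harmonic in $B_1$. Expand them in homogeneous harmonic polynomials. Orthogonality on the sphere of radius $1-1/(j+2)$ and \eqref{ext} bound the terms of degree $j$ in $H^1(B_1)$ by $C(1+j)^{P+1}[U]_1$. This proves \eqref{components}. The equations and the boundary condition hold degree by degree.

(ii) Near a point of that open subset, the extension of $U$ by zero solves the Stokes equations. It is analytic, and so $U=0$.

(iii) By \eqref{ext} and interior estimates, the odd extension of $\mathcal A$ is harmonic in $\R^d$, and $F=e^{a'\cdot x'}\mathcal A$ satisfies $|F|\le C(1+|x|)^{J+1}e^{-a_d|x_d|}$. Since
\[
\big(|\xi|^2-|a'|^2+2ia'\cdot\xi'\big)\widehat F=0,
\]
the distribution $\widehat F$ has compact support. For $\phi\in\mathcal S(\R^{d-1})$, the function $x_d\mapsto\int F(x',x_d)\phi(x')\,dx'$ decays exponentially. Its Fourier transform is analytic and compactly supported, hence zero. Thus $\mathcal A=0$. By \eqref{A} and the decay as $x_d\to+\infty$, we get $p=0$ and then $u=0$.
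\end{proof}

\subsection{Regularity near the boundary}

Given $x_0\in\partial\Omega$, choose an orthonormal frame with origin $x_0$ and $e_d=-n(x_0)$. Locally $\Omega=\{x_d>\vartheta(x')\}$, with $|\nabla\vartheta(x')|\le C|x'|$. Set $\Theta(y)=(y',y_d+\vartheta(y'))$ and $\tU=U\circ\Theta$. There is $\rho_0\in(0,1)$, independent of $x_0$, such that
\begin{equation}\label{equiv}
c[U]_{x_0,r/2}\le[\tU]_r\le C[U]_{x_0,2r}\qquad(0<r\le\rho_0).
\end{equation}
Let $\rho\le\rho_0$, and let $\bU$ be a chain with data $f^k$ on $\partial\Omega\cap B(x_0,2\rho)$. A change of variables in \eqref{chain} gives, for $v\in\mathcal C_c^\infty(B_\rho)^d$,
\begin{equation}\label{flattened}
\dv\tilde u^k=G_0,\qquad
\int_{B_\rho^+}\big(\nabla\tilde u^k:\nabla v-\tilde p^k\dv v\big)=\int_{B_\rho^+}\big(G_1:\nabla v+\tilde u^{k+1}\cdot v\big)+\int_{B_\rho'}G_2\cdot v,
\end{equation}
where $|G_0|+|G_1|\le C|y|(|\nabla\tilde u^k|+|\tilde p^k|)$ and $|G_2|\le C(|\tilde u^k|+|f^k\circ\Theta|)$.

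\begin{lemma}\label{comparison}
Let $0<\sigma\le\rho$ and let $O\subset B_\sigma$ be a Borel set. The system obtained from \eqref{flattened} by multiplying the four sources $G_0,G_1,\tilde u^{k+1},G_2$ by $1_O$ has a solution $Z$ in $B_\rho^+$ such that, for $\sigma\le r\le\rho$,
\[
[Z]_r\le C\ln(er/\sigma)\sqrt{\sigma\rho}\,\big([\tU^k]_\sigma+\sigma[\tU^{k+1}]_\sigma+\langle f^k\rangle_{x_0,2\sigma}\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{comparison}]
Let $X$ be the space of fields in $H^1(B_\rho^+)^d$ which vanish on the spherical part of the boundary. The divergence maps $X$ onto $L^2(B_\rho^+)$. The saddle point problem therefore has a solution $(z,\zeta)\in X\times L^2(B^+_\rho)$, with the usual scale-invariant estimate. For $v\in X$, the integral of $|v|^2$ over any horizontal slice is at most $\rho\|\nabla v\|^2_{L^2}$. Hence, with $L^2$ norms and with the sources restricted to $B_\sigma$,
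\[
\|\nabla z\|+\|\zeta\|\le C\big(\|G_0\|+\|G_1\|+\sqrt{\sigma\rho}\,\|\tilde u^{k+1}\|+\sqrt\rho\,\|G_2\|\big)\le C\sigma^{d/2-1}\sqrt{\sigma\rho}\;\mathcal B,
\]
where $\mathcal B$ is the sum of three terms in the statement. Subtract from $z$ its mean over $B_\sigma^+$. By Poincar\'e's inequality on dyadic half-balls, its mean over $B_r^+$ is then at most $C\ln(er/\sigma)\sigma^{1-d/2}\|\nabla z\|$. Poincar\'e's inequality on $B_r^+$ completes the proof.
\end{proof}

\begin{corollary}\label{compact}
Consider a sequence of points $x_0\in\partial\Omega$, chains, indices $k$ and radii $h\to0$. Assume that, for every $R>0$, $[\tU^k]_{Rh}$ is bounded and $h^2[\tU^{k+1}]_{Rh}+h\langle f^k\rangle_{x_0,Rh}\to0$. Then a subsequence of $(\tilde u^k(h\,\cdot),h\tilde p^k(h\,\cdot))$ converges strongly in $H^1(B_R^+)^d\times L^2(B_R^+)$, for every $R$, to a flat solution.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{compact}]
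Apply Lemma \ref{comparison} with $\sigma=\rho=2Rh$ and $O=B_\sigma$. The rescaled pair is the sum of a term tending to $0$ and of a bounded sequence of flat solutions in $B_{2R}^+$. By \eqref{components}, the latter is relatively compact on $B_R^+$. A diagonal argument concludes the proof.
\end{proof}

\begin{lemma}\label{bounded}
There is an integer $j_0$ such that every chain with zero data on $\Gamma_0$ satisfies, for $x_0\in\Gamma_0$ and $0<\sigma\le r\le\rho_0$,
\[
[\tU^k]_\sigma\le C\max_{0\le j\le j_0}r^{5j/4}[\tU^{k+j}]_r.
\]
Consequently $|u^k(y)|\le C\max_{0\le j\le j_0}r^{5j/4}[U^{k+j}]_{y,r}$ for almost every $y\in\Gamma_0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{bounded}]
We use a Campanato iteration. Let $\bar u^k_r$ be the mean of $\tilde u^k$ over $B_r^+$, and let $O_k(r)=[\tU^k-(\bar u_r^k,0)]_r$. Take $Z$ from Lemma \ref{comparison}, with both radii equal to $r$ and with the set $B_r$. Then $\tU^k-(\bar u^k_r,0)-Z$ is a flat solution. Removing its constant term and using \eqref{components}, we find for $0<\theta\le1/2$
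\[
O_k(\theta r)\le C\theta\,O_k(r)+C\theta^{-d/2}\big(r[\tU^k]_r+r^2[\tU^{k+1}]_r\big).
\]
Fix $\theta$ so that the first coefficient is at most $1/2$. We have $|\bar u^k_{\theta r}-\bar u_r^k|\le C_1O_k(r)$. The quantity $X_k(r)=|\bar u_r^k|+2C_1O_k(r)$ is comparable to $[\tU^k]_r$, and it satisfies
\[
X_k(\theta r)\le(1+Cr)X_k(r)+Cr^2X_{k+1}(r).
\]
We also have the trivial bound $X_k(\theta r)\le C_2X_k(r)$. Choose $j_0$ with $C_2\theta^{j_0}\le1$, and set $Y(r)=\max_{j\le j_0}r^{5j/4}X_{k+j}(r)$. The first bound for $j<j_0$ and the second for $j=j_0$ give $Y(\theta r)\le(1+Cr^{3/4})Y(r)$. Iteration proves the first assertion. The second follows from \eqref{equiv}, the trace inequality and Lebesgue's differentiation theorem on $\Gamma_0$.
\end{proof}

\section{Unique continuation}\label{sec:uc}

\subsection{Carleman inequality}

We need a Carleman inequality only for the Laplacian in a ball, with a quadratic weight. Condition \eqref{horm} below is a form of H\"ormander's condition \cite[Chapter VIII]{Hor}. We denote by $\lambda_{\min}(Q)$ the least eigenvalue of a symmetric matrix $Q$, and set $\hat a=a/|a|$.

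\begin{lemma}\label{carleman}
Fix $C_0\ge1$ and an integer $m\ge1$. There are $c,C>0$ with the following property. Let $\Psi(z)=a\cdot z+\frac12Qz\cdot z$, and assume that, for some $b$,
\begin{equation}\label{horm}
1\le b\le c|a|,\qquad|Q|\le C_0b,\qquad Q\hat a\cdot\hat a+\lambda_{\min}(Q)\ge b.
\end{equation}
If $F\in\mathcal C^\infty(B_1)$ satisfies $|F|\le e^{-\Psi}$ and $|\Delta^mF|\le Ge^{-\Psi}$, with $G\le|a|^{2m}$, then
\[
|F(0)|\le C|a|^{d/2}\big(|a|^me^{-b/32}+|a|^{-m}G\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{carleman}]
Let $\phi=\Psi-b|z|^2/8$, $Q_1=\nabla^2\phi$ and $\mu=\lambda_{\min}(Q_1)$. Then $Q_1\hat a\cdot\hat a+\mu\ge b/2$, and $|\nabla\phi-a|\le Cb$ in $B_1$. Write
\[
e^\phi\Delta e^{-\phi}=\mathcal P_1+\mathcal P_2,\qquad\mathcal P_1=\Delta+|\nabla\phi|^2,\qquad\mathcal P_2=-2\nabla\phi\cdot\nabla-\Delta\phi.
\]
For $v\in\mathcal C_c^\infty(B_1)$, integration by parts gives
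\[
2(\mathcal P_1v,\mathcal P_2v)=4\int Q_1\nabla v\cdot\nabla v+4\int(Q_1\nabla\phi\cdot\nabla\phi)v^2,\qquad
\int|\nabla v|^2=\int|\nabla\phi|^2v^2-(\mathcal P_1v,v).
\]
If $c$ is small, it follows that
\begin{align*}
\|(\mathcal P_1+\mathcal P_2)v\|^2&\ge\|\mathcal P_1v\|^2-4\mu(\mathcal P_1v,v)+4\int\big(Q_1\nabla\phi\cdot\nabla\phi+\mu|\nabla\phi|^2\big)v^2\\
&\ge\big(2b|a|^2-Cb^2|a|\big)\|v\|^2\ge|a|^2\|v\|^2.
\end{align*}
Let $\zeta\in\mathcal C_c^\infty(B_{3/4})$ equal $1$ on $B_{1/2}$. Applying this inequality $m$ times gives $\|e^\phi\zeta F\|\le|a|^{-m}\|e^\phi\Delta^m(\zeta F)\|$.

Interior estimates for $\Delta^m$ on balls of radius $1/|a|$ give $|\nabla^jF|\le C|a|^je^{-\Psi}$ in $B_{3/4}$ for $j<2m$. Since $e^{\phi-\Psi}\le e^{-b/32}$ on the support of $\nabla\zeta$, we obtain
\[
\|e^\phi\zeta F\|\le C\big(|a|^me^{-b/32}+|a|^{-m}G\big).
\]
We conclude with the interior estimate $|F(0)|\le C|a|^{d/2}\|F\|_{L^2(B_{1/|a|})}+C|a|^{-2m}G$.
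\end{proof}

\subsection{A weighted maximum principle}

The next result takes the place of a Carleman inequality at the boundary. For boundary estimates for the Stokes system under general boundary conditions, in the context of observability, see \cite{LR}.

Fix $\beta\in(0,1]$, $R\ge2$, $\kappa>0$ and $J\ge0$. Given $x_*,x_0\in\R^d$, $0<\rho\le1$ and $\lambda\ge1$, we set $h=\rho/\lambda$, $\Sigma=\partial\Omega\cap B(x_*,3R\rho)$, and
\begin{gather*}
D=\{x\in\overline\Omega:\rho\le|x-x_*|\le R\rho\},\qquad D'=\{x\in\overline\Omega:\rho/2\le|x-x_*|\le2R\rho\},\\
\varphi(x)=\Big(\frac{\rho}{|x-x_*|}\Big)^\beta,\qquad\Phi=\lambda\varphi-\sqrt{\delta/h},\qquad\varpi(x)=e^{\Phi(x)}\Big(1+\frac{|x-x_0|}{h}\Big)^{-J}.
\end{gather*}
The term $-\sqrt{\delta/h}$ supplies convexity near the boundary. We assume one of the two conditions
\[
(H_+)\quad(y-x_*)\cdot n(y)\ge\kappa\rho\ \text{ on }\Sigma,\qquad\qquad(H_-)\quad(y-x_*)\cdot n(y)\le-\kappa\rho\ \text{ on }\Sigma.
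\]
The set $\Sigma$ may be empty. For a chain with data $f^k$ on $\Sigma$, we put
\[
b^k(y)=h\langle f^k\rangle_{y,h}\ \text{ under }(H_+),\qquad b^k(y)=h\langle f^k\rangle_{y,h}+\langle u^k\rangle_{y,h}\ \text{ under }(H_-).
\]

\begin{proposition}\label{maximum}
Fix an integer $m>9(J+2+d/2)$. There are $\lambda_0$ and $C$, independent of $x_*,x_0,\rho$, such that for $\lambda\ge\lambda_0$, $1\le L\le\lambda^{4/3}$, every integer $N\ge0$ and every chain with data $f^k$ on $\Sigma$,
\begin{equation}\label{max}
\sup_{x\in D,\ k\le N}\varpi(x)L^{-k}[U^k]_{x,h}\le\sup_{(x,k)\in\mathcal E}\varpi(x)L^{-k}[U^k]_{x,h}+C\sup_{y\in\Sigma\cap D',\ k\le N}\varpi(y)L^{-k}b^k(y),
\end{equation}
where $\mathcal E=\big(D'\times\{0,\dots,N+m\}\big)\setminus\big(D\times\{0,\dots,N\}\big)$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{maximum}]
Suppose the statement is false. There is then a sequence of counterexamples, with $\lambda\to\infty$, which has the following properties. The maximum of $\varpi(x)L^{-k}[U^k]_{x,h}$ over $D'\times\{0,\dots,N+m\}$ is positive. It is attained at some $(x,k)\in D\times\{0,\dots,N\}$. The last supremum in \eqref{max}, divided by this maximum, tends to $0$.

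Normalize the chain so that $[U^k]_{x,h}=1$. Then
\begin{equation}\label{atmax}
[U^{k+j}]_{y,h}\le L^j\Big(1+\frac{|y-x|}{h}\Big)^Je^{\Phi(x)-\Phi(y)}\qquad(y\in D',\ 0\le j\le m).
\end{equation}
The function $b^k$ satisfies the bound for $j=0$, multiplied by a factor which tends to $0$. Let $\sigma=\delta(x)/h$, and let $\bar x$ be a point of $\partial\Omega$ nearest to $x$. After extracting a subsequence, we are in one of two cases.

\medskip\noindent\underline{Case 1}: $\sigma$ has a finite limit.

Flatten the boundary at $\bar x$. We may assume that $\rho\nabla\varphi(\bar x)$ converges to a vector $a$ in the corresponding frame. Then
\[
\Phi(\Theta(hz))-\Phi(\bar x)\longrightarrow a\cdot z-\sqrt{z_d}
\]
locally uniformly in $\overline{\R^d_+}$, and $\Phi(x)-\Phi(\bar x)$ is bounded. Since $h^2L\le\lambda^{-2/3}$, the bound \eqref{atmax} allows us to apply Corollary \ref{compact}. The limit is a flat solution $V$ in $\R^d_+$ such that
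\[
[V]_{z,1}\le C(1+|z|)^Je^{-a\cdot z+\sqrt{z_d}}.
\]
It is not zero, because the convergence is strong and $[U^k]_{x,h}=1$.

Under $(H_+)$ we have $a_d>0$, so that $\sqrt{z_d}\le a_dz_d/2+C$, and Lemma \ref{flat}(iii) gives $V=0$. Under $(H_-)$ the velocity of $V$ has zero trace, and Lemma \ref{flat}(ii) gives $V=0$. In both cases we have a contradiction.

\medskip\noindent\underline{Case 2}: $\sigma\to\infty$.

Set
\[
\ell=\tfrac14\min\big(\delta(x),\rho\lambda^{-2/5}\big),\qquad\nu=\ell/h=\tfrac14\min(\sigma,\lambda^{3/5})\to\infty,\qquad\mathbf e=-n(\bar x).
\]
We first bound $\Phi(x+\ell z)$ from below for $|z|\le1$. The function $\lambda\varphi(x+\ell z)$ differs from its Taylor polynomial of degree two by $O(\lambda\ell^3/\rho^3)=O(1)$. The uniform exterior ball at $\bar x$ gives $\delta(x+\ell z)\le\delta(x)+\ell\,\mathbf e\cdot z+C\ell^2$. Let $\xi=\ell\,\mathbf e\cdot z/\delta(x)\in[-\frac14,\frac14]$. Then
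\[
\sqrt{\delta(x+\ell z)/h}\le\sqrt{\sigma(1+\xi)}+\frac{C\ell^2}{h\sqrt\sigma}\le\sqrt\sigma\Big(1+\frac\xi2-\frac{\xi^2}{16}\Big)+C,
\]
because $\ell^2/(h\sqrt\sigma)\le\ell\sqrt\nu\le1$. Hence $\Phi(x+\ell z)-\Phi(x)\ge\Psi(z)-C$, where $\Psi(z)=a\cdot z+\frac12Qz\cdot z$ and
\[
a=\nu\Big(\rho\nabla\varphi(x)-\frac{\mathbf e}{2\sqrt\sigma}\Big),\qquad Q=\frac{\nu^2}{\lambda}\rho^2\nabla^2\varphi(x)+\mu\,\mathbf e\otimes\mathbf e.
\]
Here $\mu=\sqrt\sigma/128$ if $\sigma\le\lambda^{3/5}$, and $\mu=0$ otherwise.

Let us check \eqref{horm}. The length $|a|$ is comparable to $\nu$, and $\hat a=-(x-x_*)/|x-x_*|+o(1)$. Up to the factor $(\rho/|x-x_*|)^{\beta+2}$, the matrix $\rho^2\nabla^2\varphi(x)$ has the eigenvalue $\beta(\beta+1)$ in the radial direction and the eigenvalue $-\beta$ in the other directions. Their sum is $\beta^2>0$. If $\mu\ne0$, then $|x-\bar x|=o(\rho)$ and $\bar x\in\Sigma$, so $(H_\pm)$ gives $|\mathbf e\cdot\hat a|\ge\kappa/(2R)$ eventually. The last two conditions of \eqref{horm} thus hold with $b=c(\nu^2/\lambda+\mu)$. This number is comparable to $\nu^{1/2}$ if $\mu\ne0$, and to $\nu^{1/3}$ if $\mu=0$. So the first condition holds as well.

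Let $F(z)$ be the scalar product of $U^k(\cdot+\ell z)$ with $U^k$ associated with the Hilbert norm $[\,\cdot\,]_{x,h}$. Then $F(0)=1$, and \eqref{atmax} gives $|F|\le C\nu^Je^{-\Psi}$ in $B_1$. Put $y=x+\ell z$. By \eqref{iter} and interior estimates for the harmonic function $p^{k+m-1}$,
\[
|\Delta^mF(z)|\le C\ell^{2m}\big(h^{-2}[U^{k+m-1}]_{y,2h}+[U^{k+m}]_{y,h}\big)\le C\nu^{J+2}(\ell^2L)^{m-1}e^{-\Psi(z)}.
\]
In the last step we used \eqref{atmax}, the inequality $L\le h^{-2}$, and the fact that $\Phi$ varies by $O(1)$ on $B(y,2h)$. Since $\nu\le\lambda^{3/5}$,
\[
\ell^2L=\nu h\ell L\le\nu\lambda^{-1-2/5+4/3}=\nu\lambda^{-1/15}\le\nu^{8/9}.
\]
Lemma \ref{carleman}, applied to $F/(C\nu^J)$ with $G=\nu^{2+8m/9}$, yields
\[
1\le C\nu^{J+d/2}\big(\nu^me^{-c\nu^{1/3}}+\nu^{2-m/9}\big).
\]
By the choice of $m$ the right-hand side tends to $0$, which is a contradiction.
\end{proof}

\begin{remark}\label{geometry}
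Let $x_0\in\partial\Omega$ and $x_*=x_0-j\rho\,n(x_0)$, with $j\in\{1,2,-2\}$. Then $(y-x_*)\cdot n(y)=j\rho+O(R^2\rho^2)$ on $\Sigma$. If $\rho\le\rho_R$, where $\rho_R$ depends only on $R$ and the geometry, then $(H_+)$ holds for $j=1,2$ and $(H_-)$ holds for $j=-2$, with $\kappa=1/2$. We also take $\rho_R$ so small that $\delta(x_*)=|j|\rho$ and that $\Sigma$ meets only one of $\Gamma_0$ and $\Gamma_e$. The use of interior centres from which the boundary is star-shaped is borrowed from the scalar theory; see \cite{KN}.
\end{remark}

\subsection{Propagation of smallness}

From now on $N$ is a large integer, and
\begin{equation}\label{NL}
N^{6/5}\le L\le N^{5/4},\qquad|\bU|_O=\max_{k\le N}L^{-k}\|U^k\|_O.
\end{equation}
Since $6/5-9/8>1/20$, for large $N$ we have that
\begin{equation}\label{decr}
k\mapsto L^{-k}A^k(k!)^{9/8}\ \text{ is decreasing and at most }N^{-k/20}\text{ for }0\le k\le2N.
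\end{equation}

\begin{corollary}\label{step}
Fix $\beta\in(0,1]$, $\kappa>0$ and $R_1\ge2$, and let $R=3^{1/\beta}R_1$. Let $N$ be large, $e^{-\sqrt N}\le\rho\le1$, $\delta(x_*)\le\rho/\kappa$ and $3N^{15/16}\le\mu\le N$. Let $\bU$ satisfy \eqref{gevrey} and have zero data on $\Sigma$. Assume either $(H_+)$, or $(H_-)$ together with $\max_{k\le N}L^{-k}\|u^k\|_{L^2(\Sigma)}\le e^{-\mu}E$. Then
\[
|\bU|_{B(x_*,3\rho/2)}\le e^{-\mu}E\quad\Longrightarrow\quad|\bU|_{B(x_*,R_1\rho)}\le\exp\big(-\mu R_1^{-\beta}/9\big)E.
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{step}]
Apply Proposition \ref{maximum} with $J=0$ and $\lambda=\mu/3$, noting that $L\le\lambda^{4/3}$. We have $\varpi\le e^{2\lambda}$ on $D'$. The points of $\mathcal E$ with $k>N$ are controlled by \eqref{decr}. Those with $k\le N$ and $|x-x_*|<\rho$, as well as the boundary term, are controlled by the hypotheses. These contributions are at most $Ch^{-d/2}E$. At the other points of $\mathcal E$ we have $\varpi\le e^{\lambda R^{-\beta}}$. The right-hand side of \eqref{max} is therefore at most $Ch^{-d/2}e^{\lambda R^{-\beta}}E$.

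On $D\cap B(x_*,R_1\rho)$ we have $\varpi\ge\exp(\lambda R_1^{-\beta}-C\sqrt\lambda)$. Covering this set by $C\lambda^d$ balls of radius $h$, we find
\[
|\bU|_{B(x_*,R_1\rho)}\le e^{-\mu}E+C(\lambda/h)^{d/2}\exp\big(-\tfrac23\lambda R_1^{-\beta}+C\sqrt\lambda\big)E.
\]
Since $\ln(\lambda/h)=o(\lambda)$, the result follows.
\end{proof}

\begin{corollary}\label{interior}
Fix a compact set $K\subset\Omega$ and $\bar r>0$. There is $c_1\in(0,1)$ such that, for large $N$, every chain satisfying \eqref{gevrey} has the following properties.
\begin{enumerate}
\item[(i)] If $x\in\overline\Omega$, $N^{31/32}\le\mu\le N$ and $|\bU|_{B(x,\bar r)}\le e^{-\mu}E$, then $|\bU|_K\le e^{-c_1\mu}E$.
\item[(ii)] If $\bU$ has zero data on $\Gamma_e$ and $\max_{k\le N}L^{-k}\|u^k\|_{L^2(\Gamma)}\le e^{-N}E$, then $|\bU|_K\le e^{-c_1N}E$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary \ref{interior}]
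(i) Take $\beta=1$ and $R_1=2$. For a small fixed $\rho$, each point of $K$ is the end of a sequence of points $x_i\in\Omega$, of bounded length, such that
\[
B(x_1,2\rho)\subset B(x,\bar r),\qquad|x_{i+1}-x_i|\le\rho/2,\qquad\delta(x_i)\ge18\rho.
\]
Apply Corollary \ref{step} at these points in turn, with $\Sigma=\emptyset$ and a small fixed $\kappa$. Then cover $K$ by finitely many balls.

(ii) Take $x_e\in\Gamma$ and $x_*=x_e+2\rho\,n(x_e)$, with $\beta=1$ and $R_1=4$. Fix $\rho\le\rho_R$ so that $\Sigma\subset\Gamma$. Condition $(H_-)$ holds, and $B(x_*,3\rho/2)$ does not meet $\Omega$. Corollary \ref{step} gives $|\bU|_{B(x_e,2\rho)}\le e^{-N/36}E$, and we apply (i).
\end{proof}

\subsection{Application: a doubling inequality}

In this subsection $\bU$ is the chain $\bU_1$ of Lemma \ref{reduction}.

\begin{theorem}\label{doubling}
There are an integer $k_0$ and constants $r_0,c,C>0$ such that, with
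\[
\tau=k_0+\tfrac18,\qquad H(x,r)=\max_{k\le k_0}r^{5k/4}[U^k]_{x,r},
\]
the following statements hold for every $x\in\Gamma_0$.
\begin{enumerate}
\item[(i)] For $0<\sigma\le r\le1+\operatorname{diam}\Omega$, we have $H(x,r)\le C(r/\sigma)^\tau H(x,\sigma)$ and $H(x,\sigma)\ge c\sigma^\tau$.
\item[(ii)] For $r\le r_0$, there is $k<k_0$ such that $r^{5k/4}\langle u^k\rangle_{x,r/2}\ge cH(x,r)$.
\item[(iii)] Let $r\le r_0$, and let $N$ and $L=r^{-5/4}$ satisfy \eqref{NL}. For $k\le N$ and almost every $y\in\Gamma_0$,
\[
r^{5k/4}|u^k(y)|\le C\big(1+|y-x|/r\big)^{\tau+d/2}H(x,r).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By (i) and (ii), admissible velocities vanish to a uniformly bounded order on $\Gamma_0$:
\[
\int_0^T\!\!\int_{\Gamma_0\cap B(x,r)}|u|^2\ge c\,r^{2\tau+d-1}\qquad(x\in\Gamma_0,\ r\le r_0).
\]
\end{remark}

We use two intermediate results. The first shows that the order of vanishing seen at scale $r$ grows more slowly than any power of $1/r$. The second shows that it stops growing once it is smaller than a certain power of $1/r$.

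\begin{lemma}\label{weaklower}
Fix $P\ge1$. If $N$ is large and $L=N^{5/4}$, then $|\bU|_{B(x_0,N^{-P})}>e^{-N}E_0$ for all $x_0\in\Gamma_0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{weaklower}]
Let $\beta=1/(64P)$. Choose $\Lambda\ge2$ so large that $R_1=3\Lambda+1$ satisfies $R_1^{-\beta}/9\ge\Lambda^{-2\beta}$. Let $R=3^{1/\beta}R_1$ and $\bar r=\min(\rho_R,1/\Lambda)$. Apply Corollary \ref{step} with $\rho=r/3$ and $x_*=x_0-\rho\,n(x_0)$. For $N^{-P}\le r\le\bar r$ and $N^{31/32}\le\mu\le N$, it gives
\[
|\bU|_{B(x_0,r)}\le e^{-\mu}E_0\quad\Longrightarrow\quad|\bU|_{B(x_0,\Lambda r)}\le\exp(-\Lambda^{-2\beta}\mu)E_0.
\]
If the lemma fails, iterate from $r=N^{-P}$ and $\mu=N$ until the radius exceeds $\bar r$. The radius remains at most $1$, so $\mu$ remains at least $N^{1-2\beta P}=N^{31/32}$. Corollary \ref{interior}(i) then gives $\|U^0\|_{K_0}\le\exp(-c_1N^{31/32})E_0$. For large $N$ this contradicts Lemma \ref{reduction}(i).
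\end{proof}

In the next lemma the boundary is flattened at an arbitrary point of $\Gamma_0$. The proof uses the classical device of subtracting Taylor polynomials from potentials; see \cite{Bers}. What matters is that the constant is polynomial in the degree.

\begin{lemma}\label{threeballs}
Let $P_1=2P_0+3$, let $k_0\ge1$ be an integer, and let $\tau'\in(0,k_0+1)$ satisfy $\dist(\tau',\mathbb Z)\ge1/8$. Let $0<\sigma\le\rho\le\rho_0$, and suppose that
\[
[\tU^k]_r+r^{5/4}[\tU^{k+1}]_r\le Sr^{\tau'}\qquad(\sigma\le r\le\rho).
\]
Then, for the same $r$, and with $C$ independent of $k_0$ and $\tau'$,
\[
r^{-\tau'}[\tU^k]_r\le Ck_0^{P_1}\big(\sigma^{-\tau'}[\tU^k]_\sigma+\rho^{-\tau'}[\tU^k]_\rho+\rho^{1/2}S\big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{threeballs}]
For a flat solution $V$ in $B_R^+$, let $V^-$ and $V^+$ be the sums of the $V_{(j)}$ with $j<\tau'$ and with $j>\tau'$. Summing \eqref{components} gives
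\begin{equation}\label{split}
\begin{aligned}
{}[V^-]_r&\le Ck_0^{P_0+1}(r/R)^{\tau'-1/8}[V]_R&&\text{if }r\ge Re^{-1/k_0},\\
[V^+]_r&\le Ck_0^{P_0+1}(r/R)^{\tau'+1/8}[V]_R&&\text{if }r\le Re^{-1/k_0}.
\end{aligned}
\end{equation}
Let $s_i=\rho e^{-i/k_0}$, and let $I$ be the last index such that $s_I\ge\sigma$. Split $B_\rho$ into the shells $O_i=B_{s_i}\setminus B_{s_{i+1}}$, $0\le i<I$, and the ball $O_I=B_{s_I}$. Lemma \ref{comparison} provides solutions $Z_i$ in $B_\rho^+$, with sources restricted to $O_i$, such that
\[
[Z_i]_r\le C\big(1+|\ln(r/s_i)|\big)\rho^{1/2}Ss_i^{\tau'}\qquad(s_{i+2}\le r\le\rho).
\]
For $i<I$, the pair $Z_i$ is a flat solution in $B^+_{s_{i+1}}$, and we set $Y_i=Z_i-Z_i^-$. We also set $Y_I=Z_I$. Then
\[
r^{-\tau'}[Y_i]_r\le Ck_0^{P_0+1}\rho^{1/2}S\,e^{-|\ln(r/s_i)|/16}\qquad(\sigma\le r\le\rho).
\]
Indeed, for $r\ge s_{i+2}$ we bound $Z_i$ and $Z_i^-$ separately, using $\tau'\ge1/8$ and the first line of \eqref{split} with $R=s_{i+1}$. If $r<s_{i+2}$, then $i<I$ and $Y_i=Z_i^+$ in $B_r^+$, and we use the second line. In both cases the factors $(s_i/s_{i+2})^{\tau'+1}\le e^6$ are absorbed in $C$.

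Summing over $i$, we see that $Y=\sum_iY_i$ satisfies $r^{-\tau'}[Y]_r\le Ck_0^{P_0+2}\rho^{1/2}S$. The pair $V=\tU^k-Y$ is a flat solution in $B_\rho^+$. Use \eqref{split} with $R=\sigma$ for $V^-$ and with $R=\rho$ for $V^+$. For $\sigma\le r\le s_1$, this gives
\[
r^{-\tau'}[V]_r\le Ck_0^{P_0+1}\big(\sigma^{-\tau'}[V]_\sigma+\rho^{-\tau'}[V]_\rho\big).
\]
For $s_1\le r\le\rho$ this inequality is trivial. Combining it with the bound on $Y$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{doubling}]
(i) Let $N$ be large, $k_0=N^2$, $\rho=k_0^{-2P_1-2}$ and $0<\sigma\le\rho/2$. Until $N$ is fixed below, the constants are independent of it. Flatten the boundary at $x$, and set
\[
\widetilde H(r)=\max_{k\le k_0}r^{5k/4}[\tU^k]_r,\qquad S=\sup_{\sigma\le r\le\rho}r^{-\tau}\widetilde H(r).
\]
Since $\rho\le1/k_0$, \eqref{gevrey} gives $\rho^{5k/4}[\tU^k]_\rho\le C\rho^{-d/2}$ for $k\le2k_0$.

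For $k\le k_0$, the number $\tau'=\tau-5k/4$ is at distance at least $1/8$ from $\mathbb Z$. If $\tau'>0$, then $k<k_0$, and Lemma \ref{threeballs} applies with $2S$ in place of $S$. If $\tau'<0$, Lemma \ref{bounded} gives, for $r\le\rho$,
\[
r^{-\tau'}[\tU^k]_r\le C\rho^{-\tau'}\max_{j\le j_0}\rho^{5j/4}[\tU^{k+j}]_\rho\le C\rho^{-\tau-d/2}.
\]
Taking the maximum over $k$, we obtain
\begin{equation}\label{absorb}
S\le Ck_0^{P_1}\big(\sigma^{-\tau}\widetilde H(\sigma)+\rho^{-\tau-d/2}+\rho^{1/2}S\big).
\end{equation}
The last term can be absorbed, because $k_0^{P_1}\rho^{1/2}=1/k_0$.

Now apply Lemma \ref{weaklower} with $P=4P_1+5$, so that $N^{-P}\le\rho/4$. With \eqref{equiv}, it gives $\widetilde H(\rho/2)\ge c(\rho/2)^{5N/4}e^{-N}$. Hence
\[
S\ge2^{N^2}e^{-CN\ln N}\rho^{-\tau}.
\]
As $k_0^{P_1}\rho^{-d/2}$ is a fixed power of $N$, the middle term of \eqref{absorb} can also be absorbed when $N$ is large. Fix such an $N$, with $k_0\ge2d+5$. We now have $c\le S\le C\sigma^{-\tau}\widetilde H(\sigma)$ for all $\sigma\le\rho/2$. By \eqref{equiv}, this proves (i) for $r\le\rho/2$. For larger radii $H$ is bounded above and below by positive constants, and (i) follows in general.

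(ii) By \eqref{gevrey} and (i),
\begin{equation}\label{top}
r^{5k_0/4}[U^{k_0}]_{x,r}\le Cr^{5k_0/4-d/2}\le Cr^{\tau+1}\le CrH(x,r).
\end{equation}
For small $r$, the maximum which defines $H(x,r)$ is thus attained at some $k<k_0$. If (ii) fails for this index, there is a sequence of chains, points and radii $r\to0$ such that $\langle u^k\rangle_{x,r/2}/[U^k]_{x,r}\to0$. Normalize so that $[U^k]_{x,r}=1$. For each $R$, (i) gives $[U^k]_{x,Rr}\le C_R$ and $r^2[U^{k+1}]_{x,Rr}\le C_Rr^{3/4}$. Corollary \ref{compact} produces a non-zero flat solution whose velocity vanishes on $B'_{1/2}$. This contradicts Lemma \ref{flat}(ii).

(iii) Here $N\ge1/r$ is large. By \eqref{gevrey} and \eqref{decr}, the bound \eqref{top} holds with $r^{5k/4}[U^k]_{x,r}$ on the left for all $k_0\le k\le2N$. Lemma \ref{bounded} therefore gives $r^{5k/4}|u^k(y)|\le CH(y,r)$ for $k\le N$. With $r'=r+|x-y|$ we have $H(y,r)\le(r'/r)^{d/2}H(x,r')$, and we conclude by (i).
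\end{proof}

\section{Stability estimates}\label{sec:stab}

\subsection{The evolution problem}

We first give an estimate which requires no smoothness of the coefficients. For $2\le\gamma\le\infty$, the oscillation of a function $\psi$ at scale $r$ is measured by
\[
\omega_\gamma(\psi,r)=\Big\|\,x\mapsto r^{1-d}\int_{\Gamma_0\cap B(x,r)}|\psi(x)-\psi(y)|\,dy\,\Big\|_{L^\gamma(\Gamma_0)}.
\]

\begin{theorem}\label{main}
Let $d\ge2$, $T>0$ and $M>0$. Let $g\in L^2(0,T;H^{-1/2}(\Gamma_e)^d)$ be non-zero, and let $\Gamma\subset\Gamma_e$ be open and non-empty. There are $r_1,c,C>0$ such that, for all admissible pairs $(q_1,u_1)$ and $(q_2,u_2)$, all $\gamma\in[2,\infty]$ and all $r\in(0,r_1]$,
\[
\|q_1-q_2\|_{L^\gamma(\Gamma_0)}\le C\Big(\omega_\gamma(q_1-q_2,r)+e^{-c/r}+e^{C/r}\|u_1-u_2\|_{L^2((0,T)\times\Gamma)}\Big).
\]
\end{theorem}

Below, $W^{s,\gamma}(\Gamma_0)$ is the Sobolev space. It is $H^s(\Gamma_0)$ for $\gamma=2$, and the H\"older space for $\gamma=\infty$. When $s>2$ we assume that $\Gamma_0$ is of class $\mathcal C^{\lceil s\rceil-1,1}$, so that this space is defined.

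\begin{corollary}\label{log}
In the setting of Theorem \ref{main}, fix $s>0$ and $\gamma\in[2,\infty]$. If $\|q_1-q_2\|_{W^{s,\gamma}(\Gamma_0)}\le M$, then
\begin{equation}\label{logest}
\|q_1-q_2\|_{L^\gamma(\Gamma_0)}\le C\Big(\ln\Big(2+\frac1\eps\Big)\Big)^{-s},\qquad\eps=\|u_1-u_2\|_{L^2((0,T)\times\Gamma)}.
\end{equation}
\end{corollary}

\begin{remark}
For every $\psi\in L^2(\Gamma_0)$ we have $\omega_2(\psi,r)\to0$ as $r\to0$. Theorem \ref{main} thus extends the identifiability result \cite[Proposition 3.3]{BEG} to bounded measurable coefficients of any sign and to unknown initial velocities.
\end{remark}

\begin{remark}
The assumption $g\not\equiv0$ cannot be dropped, since $u=0$ would then be a solution for every $q$. The flux enters only through Lemma \ref{reduction}. The proof of that lemma shows that the constants are uniform when $g$ ranges over a compact set which does not contain $0$.
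\end{remark}

Let $\bU_1$ and $\bW$ be given by Lemma \ref{reduction}, and let $\psi=q_2-q_1$. We take $\tau$ and $H$ from Theorem \ref{doubling}, and fix $J=\tau+3d/2$. The following intermediate result shows that, up to a small error, $\bW$ is confined to a thin layer along $\Gamma_0$ and is controlled by the nearby values of $\psi u_1^k$.

\begin{lemma}\label{layer}
There are $\rho,C_3>0$ with the following property. Let $N$ be large, let $L$ satisfy \eqref{NL}, and set $h=C_3/N$ and $E=1+e^N\eps$. For $x_0\in\Gamma_0$, $0\le\xi\le\rho$ and $k\le N$,
\[
L^{-k}[W^k]_{x_0-\xi n(x_0),h}\le Ce^{-\xi/(8h)}\big(h\mathcal F(x_0)+e^{-cN}E\big),
\]
where
\[
\mathcal F(x_0)=\sup_{y\in\Gamma_0,\ j\le N}\Big(1+\frac{|y-x_0|}{h}\Big)^{-J}L^{-j}\langle\psi u_1^j\rangle_{y,h}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{layer}]
Take $\beta=1$, $R=4$, a fixed $\rho\le\rho_R$, and $x_*=x_0-2\rho\,n(x_0)$. By Remark \ref{geometry}, $(H_+)$ holds, $\Sigma\subset\Gamma_0$ and $B(x_*,2\rho)\subset\Omega$. Let $K=\{x\in\Omega:\delta(x)\ge\rho/2\}$. Lemma \ref{reduction}, \eqref{decr} and Corollary \ref{interior}(ii) give $|\bW|_K\le Ce^{-c_1N}E$.

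Apply Proposition \ref{maximum} to $\bW$ with $\lambda=c_1N/2$, so that $C_3=2\rho/c_1$. As in the proof of Corollary \ref{step}, the supremum over $\mathcal E$ is at most $Ch^{-d/2}e^{\lambda/4}E$. Since $\varphi\le1/2$ on $\partial\Omega$, the last term of \eqref{max} is at most $Ce^{\lambda/2}h\mathcal F(x_0)$.

The point $x=x_0-\xi n(x_0)$ lies in $D$, and $\varphi(x)=\rho/(2\rho-\xi)\ge\frac12+\frac{\xi}{4\rho}$. Therefore
\[
\varpi(x)\ge\exp\Big(\frac\lambda2+\frac{\xi}{4h}-\sqrt{\frac\xi h}\Big)\Big(1+\frac\xi h\Big)^{-J}\ge c\exp\Big(\frac\lambda2+\frac{\xi}{8h}\Big).
\]
We divide by $\varpi(x)$ and use $h^{-d/2}e^{-\lambda/4}\le Ce^{-cN}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda\ge\max(1,C_3)$ be a constant to be chosen, and set
\[
L=r^{-5/4},\qquad N=\lceil\Lambda/r\rceil,\qquad h=C_3/N\le C_3r/\Lambda\le r.
\]
If $r$ is small, depending on $\Lambda$, then \eqref{NL} holds, $N\ge k_0$, and Lemma \ref{layer} applies. Until the last step, the constants $c$ and $C$ do not depend on $\Lambda$.

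\medskip\noindent\underline{Step 1}: estimate of $\bW$ relative to $\bU_1$.

For $x\in\Gamma_0$, define
\[
\psi^*(x)=\Big(h^{1-d}\int_{\Gamma_0}\Big(1+\frac{|y-x|}{h}\Big)^{-2d}|\psi(y)|^2\,dy\Big)^{1/2}.
\]
Since $\gamma\ge2$, two applications of Schur's test in $L^{\gamma/2}(\Gamma_0)$ give
\begin{equation}\label{schur}
\big\|\,z\mapsto\langle\psi^*\rangle_{z,6r}\big\|_{L^\gamma(\Gamma_0)}\le C\|\psi^*\|_{L^\gamma(\Gamma_0)}\le C\|\psi\|_{L^\gamma(\Gamma_0)}.
\end{equation}
Fix $z\in\Gamma_0$ and write $H=H(z,r)$. Let $x_0\in\Gamma_0\cap B(z,6r)$, $y\in\Gamma_0$ and $j\le N$. Since $h\le r$, Theorem \ref{doubling}(iii) gives
\[
L^{-j}|u_1^j|\le C\big(1+|y-x_0|/h\big)^{\tau+d/2}H\quad\text{a.e. on }\Gamma_0\cap B(y,h).
\]
Also $\langle\psi\rangle_{y,h}\le C(1+|y-x_0|/h)^d\psi^*(x_0)$. By the choice of $J$, we get $\mathcal F(x_0)\le CH\psi^*(x_0)$.

By Fubini's theorem,
\[
[W^k]_{z,2r}^2\le Cr^{2-d}h^{-2}\int_{\Omega\cap B(z,3r)}[W^k]_{x,h}^2\,dx.
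\]
We insert Lemma \ref{layer} and use the bi-Lipschitz coordinates $x=x_0-\xi n(x_0)$, in which $x_0\in B(z,6r)$. The integral in $\xi$ contributes a factor $Ch$. Since $H\ge cr^\tau$ and $1/r\le N$, the factor $1/(hH)$ is bounded by a power of $N$. After decreasing $c$, we obtain
\begin{equation}\label{relative}
[W^k]_{z,2r}\le CL^kH\sqrt{rh}\;\mathcal R(z)\quad(k\le N),\qquad\text{where }\mathcal R(z)=\langle\psi^*\rangle_{z,6r}+e^{-cN}E.
\end{equation}

\medskip\noindent\underline{Step 2}: estimate of a local mean of $\psi$.

Let $k<k_0$ be given by Theorem \ref{doubling}(ii) at $(z,r)$. Let $\zeta\in\mathcal C_c^\infty(B(z,r))$ equal $1$ on $B(z,r/2)$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le C/r$. Take $v=\zeta u_1^k$ in the identity \eqref{chain} for $\bW$. We use the trace inequality, \eqref{relative}, the bound $r^2L\le1$, and the doubling bound $[U_1^k]_{z,2r}\le CL^kH$. They give
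\[
\Big|\int_{\Gamma_0}\psi\,\zeta|u_1^k|^2\Big|\le Cr^{d-2}\big([W^k]_{z,2r}+r^2[W^{k+1}]_{z,2r}\big)[U_1^k]_{z,2r}\le Cr^{d-1}L^{2k}H^2\sqrt{h/r}\;\mathcal R(z).
\]
By Theorem \ref{doubling}(ii) and (iii),
\[
\int_{\Gamma_0}\zeta|u_1^k|^2\ge c\,r^{d-1}L^{2k}H^2,\qquad\zeta|u_1^k|^2\le CL^{2k}H^2\quad\text{a.e. on }\Gamma_0.
\]
After normalization, $\zeta|u_1^k|^2$ is thus a probability density on $\Gamma_0\cap B(z,r)$ which is bounded by $Cr^{1-d}$. The mean of $\psi$ for this density has modulus at most $C\Lambda^{-1/2}\mathcal R(z)$. Note that $H$ has cancelled. Hence, for almost every $z\in\Gamma_0$,
\[
|\psi(z)|\le Cr^{1-d}\int_{\Gamma_0\cap B(z,r)}|\psi(z)-\psi(y)|\,dy+C\Lambda^{-1/2}\mathcal R(z).
\]

\medskip\noindent\underline{Step 3}: choice of $\Lambda$.

Taking $L^\gamma$ norms and using \eqref{schur}, we obtain
\[
\|\psi\|_{L^\gamma(\Gamma_0)}\le C\omega_\gamma(\psi,r)+C\Lambda^{-1/2}\|\psi\|_{L^\gamma(\Gamma_0)}+Ce^{-cN}\big(1+e^N\eps\big).
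\]
Fix $\Lambda$ so that $C\Lambda^{-1/2}\le1/2$. Since $1/r\le N\le2\Lambda/r$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{log}]
Let $s'=\frac12\min(s,1)$. H\"older's inequality and interpolation give
\[
\omega_\gamma(\psi,r)\le Cr^{s'}\|\psi\|_{W^{s',\gamma}(\Gamma_0)}\le C\|\psi\|_{L^\gamma(\Gamma_0)}^{1-s'/s}(r^sM)^{s'/s}.
\]
By Theorem \ref{main} and Young's inequality, $\|\psi\|_{L^\gamma(\Gamma_0)}\le C(r^s+e^{C_4/r}\eps)$ for all $r\le r_1$. If $\eps=0$, let $r\to0$. If $\eps>0$ is small, take $r=2C_4/\ln(1/\eps)$. For the remaining values of $\eps$, use the bound $|\psi|\le2M$.
\end{proof}

\subsection{The stationary case}

Let now $g\in H^{-1/2}(\Gamma_e)^d$ be non-zero, and consider
\begin{equation}\label{stat}
\left\{\begin{array}{rcll}
-\Delta u+\nabla p&=&0&\text{in }\Omega,\\
\dv u&=&0&\text{in }\Omega,\\
\partial_nu-pn&=&g&\text{on }\Gamma_e,\\
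\partial_nu-pn+qu&=&0&\text{on }\Gamma_0.
\end{array}\right.
\end{equation}

\begin{theorem}\label{stationary}
Let $0<\alpha\le q_j\le M$ on $\Gamma_0$, and let $u_j$ solve \eqref{stat} with $q=q_j$, for $j=1,2$. Then Theorem \ref{main} and Corollary \ref{log} hold with $\|u_1-u_2\|_{L^2(\Gamma)}$ as the measurement, and with constants which also depend on $\alpha$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{stationary}]
By the Lax--Milgram theorem, $\|u_j\|_{H^1(\Omega)}\le C(\alpha)\|g\|_{H^{-1/2}(\Gamma_e)}$. Regard $u_j$ as a time-independent solution of \eqref{evol} with $T=1$. Then $(q_j,u_j)$ is admissible, after increasing $M$.
\end{proof}

In particular, under the assumptions of \cite[Theorem 4.3]{BEG},
\[
\|q_1-q_2\|_{L^2(\Gamma_0)}\le C\Big(\ln\Big(2+\frac{1}{\|u_1-u_2\|_{L^2(\Gamma)}}\Big)\Big)^{-5/2}.
\]

\subsection{Optimality}

\begin{theorem}\label{optimal}
Fix $s>0$, $\gamma\in[2,\infty]$ and $0<\eta<1/2$. Consider one of the following two problems:
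\begin{enumerate}
\item[(a)] system \eqref{stat}, for any $\Omega$ and any $g\ne0$, with the measurement norm $\|\cdot\|$ of $L^2(\Gamma_e)$;
\item[(b)] system \eqref{evol} in $\Omega=\{1<|x|<2\}\subset\R^2$, with $\Gamma_0=\{|x|=1\}$, $g=n$, $u(0)=0$, and the measurement norm $\|\cdot\|$ of $L^2((0,T)\times\Gamma_e)$.
\end{enumerate}
For every large integer $k$ there are coefficients $q_\pm$, with solutions $u_\pm$, such that
\[
\|q_\pm-1\|_{L^\infty(\Gamma_0)}+\|q_\pm-1\|_{W^{s,\gamma}(\Gamma_0)}\le\eta,\qquad\|q_+-q_-\|_{L^\gamma(\Gamma_0)}\ge ck^{-s},\qquad\|u_+-u_-\|\le Ce^{-ck}.
\]
Consequently the modulus in \eqref{logest} cannot be replaced by one which is $o(|\ln\eps|^{-s})$ as $\eps\to0$, even when $\Gamma=\Gamma_e$.
\end{theorem}

The proof of (a) follows the idea of N.~Mandache \cite{Man}: one compares the size of the set of coefficients with the size of the set of data. We use the Borsuk--Ulam theorem in place of his counting argument, which avoids a loss in the exponent.

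\begin{proof}[Proof of Theorem \ref{optimal}]
Write $(w,\pi)=(u_+-u_-,p_+-p_-)$. Let $\zeta$ be a smooth function equal to $0$ near $\Gamma_0$ and to $1$ near $\Gamma_e$. The set $K=\overline\Omega\cap\operatorname{supp}\nabla\zeta$ is a compact subset of $\Omega$. In case (a), testing the equation of $w$ with $\zeta^2w$ gives
\[
\int_\Omega|\nabla(\zeta w)|^2=\int_K\big(|\nabla\zeta|^2|w|^2+2\zeta\pi\,w\cdot\nabla\zeta\big).
\]
In case (b), since $w(0)=0$, the same relation holds as an inequality $\le$ after integration in time. By the Poincar\'e and trace inequalities, it suffices to make $w$ and $\pi$ of size $O(e^{-ck})$ in $L^2(K)$, or in $L^2((0,T)\times K)$.

(a) Cover $K$ by finitely many balls $B(y_l,\bar r)$ with $B(y_l,2\bar r)\subset\Omega$. The functions $\pi$ and $w-\frac12(x-y_l)\pi$ are harmonic. They are uniformly bounded in $L^2(\Omega)$ when $|q_\pm-1|\le\eta$. If their Taylor polynomials of degree $k$ at $y_l$ vanish, then they are $O(e^{-ck})$ on $B(y_l,\bar r)$. Harmonic polynomials of degree at most $k$ form a space of dimension $O(k^{d-1})$. It is therefore enough to impose $I=C_5k^{d-1}$ continuous linear conditions on $(w,\pi)$, where $C_5$ is a fixed integer.

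In one chart of $\Gamma_0$, choose $2I$ translates $\phi_i$ of a fixed bump function dilated to scale $c/k$, with disjoint supports. For $\xi\in[-1,1]^{2I}$, set
\[
\phi_\xi=c\,k^{-s}\sum_i\xi_i\phi_i,\qquad q_\pm=1\pm\phi_\xi.
\]
We have $\|\phi_\xi\|_{W^{j,\infty}}\le Cc\,k^{j-s}$ for the integers $0\le j\le\lceil s\rceil$. By interpolation, the first inequality of the theorem holds if the amplitude $c$ is small.

The $I$ conditions define a continuous odd map from the cube $[-1,1]^{2I}$ to $\R^I$. The union $X$ of the $I$-dimensional faces of the cube is $(I-1)$-connected, being the $I$-skeleton of a contractible cell complex. It is symmetric and does not contain $0$. Hence there is a continuous odd map from the sphere $S^I$ to $X$; see \cite[Section 5.3]{Mat}. By the Borsuk--Ulam theorem, the $I$ conditions are satisfied at some $\xi\in X$. At least $I$ coordinates of this $\xi$ equal $\pm1$, and so $\|\phi_\xi\|_{L^\gamma(\Gamma_0)}\ge ck^{-s}$.

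(b) Take $q_\pm=1\pm c\,k^{-s}\cos k\theta$ in polar coordinates, with $c$ small. The first two inequalities are clear. The energy estimates obtained by testing with $u_\pm$ and with $\partial_tu_\pm$ bound $u_\pm$ in $L^2(0,T;H^1)\cap H^1(0,T;L^2)$, and hence $p_\pm$ in $L^2(0,T;L^2)$, uniformly in $k$.

The rotation through half a period of $\cos k\theta$ exchanges the two solutions. Thus $\pi$ and the Cartesian components of $w$ contain only angular modes of order at least $k-1$. Let $O=\{1.1<|x|<1.9\}$. Since $\pi$ is harmonic in $\Omega$, separation of variables gives $\|\pi\|_{L^2(0,T;H^1(O))}\le Ce^{-ck}$.

Let $\zeta_k=\exp(\alpha k\dist(\cdot,\R^2\setminus O))-1$, with $\alpha>0$ small. Multiply $\partial_tw-\Delta w=-\nabla\pi$ by $\zeta_k^2w$ and integrate over $(0,T)\times O$. We find
\[
\frac{(k-1)^2}{4}\iint\zeta_k^2|w|^2\le\iint|\nabla(\zeta_kw)|^2\le2\alpha^2k^2\iint(\zeta_k^2+1)|w|^2+\iint\zeta_k^2|w||\nabla\pi|.
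\]
For small $\alpha$ the last integral is bounded, and so is $\iint\zeta_k^2|w|^2$. Hence $w$ is $O(e^{-ck})$ in $L^2((0,T)\times\{1.4<|x|<1.6\})$. It remains to choose $\zeta$ so that $K$ lies in this annulus.
\end{proof}

\subsection{Conclusion}

One velocity measurement determines a Robin coefficient of smoothness $s$ on all of $\Gamma_0$ with the modulus $|\ln\eps|^{-s}$, whatever the zeros of the velocity. For the stationary problem, this modulus is optimal for every domain considered here and every non-zero flux. For the evolution problem it is optimal as a general statement. When the initial velocity is prescribed, we have shown this only in an annulus.

The constants, including the order $\tau$, come partly from compactness arguments and are not explicit. It would be useful to know how they depend on the oscillation of $g$. We have also used that $q$ is independent of time and that $\Gamma_0$ and $\Gamma_e$ are separated. Time-dependent coefficients, and points where two boundary conditions meet, are not covered.

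\end{document}
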